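\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Her}{Her}

\begin{document}
\title[Almost transitive $C^*$-algebras]{Noncommutative almost transitive $C^*$-algebras}
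\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are noncommutative $C^*$-algebras whose isometry group acts transitively on the unit sphere, which settles the noncommutative case of Wood's problem. In the separable setting, R\o rdam's purely infinite AH-algebra is almost transitive, and so are continuum many pairwise non-isometric prime nuclear $C^*$-algebras. These examples come from a characterization: a noncommutative $C^*$-algebra is almost transitive if and only if it is purely infinite, its quotients contain no non-zero projection, and its ideal lattice is homogeneous under Jordan automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

All isometries in this paper are linear and onto, all $C^*$-algebras are complex, and all ideals are closed and two-sided. A Banach space is \emph{transitive} if its isometry group has a single orbit on the unit sphere, and \emph{almost transitive} if the orbits are dense in the sphere. These notions originate in Mazur's rotation problem; we refer to the surveys \cite{BR2} and \cite{CFR}. Here we are concerned with the question of which $C^*$-algebras are almost transitive.

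\medskip
The question goes back to G. V. Wood \cite{W}, who conjectured in 1982 that $C_0(L)$ is almost transitive only when the locally compact space $L$ is a single point. The main known results are the following.

\begin{itemize}
\item[(i)] Wood's conjecture is true for spaces of real-valued functions. (\cite{GR})
\item[(ii)] J. Becerra Guerrero and A. Rodr\'iguez-Palacios took up the problem for general $C^*$-algebras, as a part of the problem of whether a transitive $JB^*$-triple must be a Hilbert space. They extended to all $C^*$-algebras the criterion for transitivity of \cite{GR}, and showed that the Calkin algebra has the weaker property of convex transitivity. (\cite{BR1}, \cite{BR2})
\item[(iii)] Wood's conjecture is false for complex scalars: if $P_*$ is the pseudo-arc with one point removed, then $C_0(P_*)$ is almost transitive, and its ultrapowers are transitive. (\cite{Kaw}, \cite{Ra}; see \cite{BS} for a further example)
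\item[(iv)] If $M$ is a factor of type ${\rm III}_1$, then $L_p(M)$ is almost transitive for every \emph{finite} $p\geqslant 1$. (\cite{CS}, see \cite{CFR})
\end{itemize}

By (iii), $\CC$ is not the only almost transitive $C^*$-algebra. However, the examples in (iii) are commutative, and to our knowledge it has remained open whether a noncommutative $C^*$-algebra can be almost transitive. We show that it can, and we determine exactly when this happens.

\medskip
We need some terminology. If $a,b$ are positive elements of a $C^*$-algebra $A$, one writes $a\precsim b$ if $r_n^*br_n\to a$ for some sequence $(r_n)\subset A$. Following \cite{KR}, $A$ is \emph{purely infinite} if it has no character and $a\precsim b$ whenever $a$ lies in the ideal generated by $b$. A \emph{Jordan isomorphism} is a linear bijection that preserves adjoints and squares. Such a map sends ideals onto ideals (Fact \ref{jordan}).

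For two ideals $I,J$ of $A$, one writes $I\Subset J$ if, for every increasing net of ideals $(J_\lambda)$ with $J\subseteq\overline{\bigcup J_\lambda}$, some $J_\lambda$ contains $I$. By a \emph{flag} we mean a finite chain $J_1\Subset J_2\Subset\dots\Subset J_n$ of non-zero ideals. Two flags $(J_i)$ and $(J_i')$ of the same length $n$ are \emph{interlaced} if
\[ J_i\subseteq J'_{i+1}\quad\hbox{and}\quad J'_i\subseteq J_{i+1}\qquad\hbox{for all $i<n$}.\]

\begin{theorem}\label{main} A noncommutative $C^*$-algebra $A$ is almost transitive if and only if it has the following three properties.
\begin{enumerate}
\item[\rm (P1)] $A$ is purely infinite.
\item[\rm (P2)] No quotient of $A$ contains a non-zero projection.
\item[\rm (P3)] For any two flags $(J_i)$ and $(J'_i)$ of the same length, there is a Jordan automorphism $\theta$ of $A$ such that $(\theta(J_i))$ and $(J'_i)$ are interlaced.
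\end{enumerate}
\end{theorem}

No separability or nuclearity is assumed here. The theorem rules out the most obvious candidates.

\begin{example} The algebras $M_n(C_0(P_*))$, $n\geqslant 2$, and $C_0(P_*)\otimes\OO_2$ fail (P2), so they are not almost transitive. A simple purely infinite $C^*$-algebra, such as the Cuntz algebra $\OO_2$ or the Calkin algebra, satisfies (P1) and (P3) but not (P2).
\end{example}

Our second result says that the three properties can nevertheless hold together. We denote by $\A$ the purely infinite AH-algebra $\A_{[0,1]}$ studied by M. R\o rdam \cite{Ro2}, following a construction of J. Mortensen \cite{Mo}. It is an inductive limit of the algebras $C_0([0,1),M_{2^n})$; the definition is recalled in Section \ref{rordam}.

\begin{theorem}\label{examples} \mbox{}
\begin{enumerate}
\item[\rm (1)] The algebra $\A$ is almost transitive. More generally, so is $D\otimes\A$ for every simple $C^*$-algebra $D$.
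\item[\rm (2)] To each non-empty compact metrizable space $K$ one can associate a separable, nuclear, prime, noncommutative and almost transitive $C^*$-algebra $A_K$, in such a way that $A_K$ and $A_{K'}$ are not isometric unless $K$ and $K'$ are homeomorphic.
\end{enumerate}
\end{theorem}

\begin{corollary} There exists a noncommutative transitive $C^*$-algebra.
\end{corollary}
\begin{proof} Take the ultrapower of $\A$ along a free ultrafilter on $\N$. Two unit vectors are represented by sequences $(x_n)$ and $(y_n)$ of unit vectors of $\A$. Choose isometries $T_n$ of $\A$ with $\Vert T_nx_n-y_n\Vert<1/n$. Then $(T_n)$ induces an isometry of the ultrapower sending the first vector to the second.
\end{proof}

Separability has to be given up in this corollary. Indeed, a separable transitive space is smooth (see \cite{BR2}), and the only smooth $C^*$-algebra is $\CC$. In particular, our examples do not decide Mazur's problem.

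\smallskip
The commutative examples in (iii) rest on the topology of the pseudo-arc. Ours work for a different reason: under (P1) and (P2), an element is determined by its norms in the quotients of $A$, up to multiplication by unitaries and an arbitrarily small error. For $\A$, these norms form a continuous monotone function on an interval, and any two such functions with the same range differ approximately by a change of variable.

\smallskip
In Section \ref{necessary}, we show that (P1) and (P2) are necessary. In Section \ref{orbits}, we compute the distance between two-sided unitary orbits in algebras with these two properties (Theorem \ref{distance}), and complete the proof of Theorem \ref{main}. The alternating construction used there follows the method of A. Ciuperca and G. A. Elliott \cite{CE} and of L. Robert and L. Santiago \cite{RS}. Section \ref{exs} contains the proof of Theorem \ref{examples}; part (1) uses explicit automorphisms, whereas part (2) relies on Kirchberg's classification of $\OO_2$-absorbing algebras. In Section \ref{embeddings}, we look at subspaces and subalgebras of almost transitive $C^*$-algebras.

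\section{Two necessary conditions}\label{necessary}

\subsection{Norm functions} Let $A$ be a $C^*$-algebra. The ideals $I$ of $A$ correspond bijectively to the open subsets $U_I:=\{P;\; I\not\subseteq P\}$ of the primitive ideal space $\Prim(A)$. The \emph{norm function} of $x\in A$ is defined by
\[ \widehat x(P):=\Vert x+P\Vert_{A/P},\qquad P\in\Prim(A).\]
We have $\Vert\widehat x\Vert_\infty=\Vert x\Vert$ and $\Vert\widehat x-\widehat y\Vert_\infty\leqslant\Vert x-y\Vert$. The function $\widehat x$ is lower semicontinuous, and $\{\widehat x\geqslant t\}$ is compact for every $t>0$ (see \cite[3.3.2 and 3.3.7]{Di}).

For $a\in A_+$ and $t\geqslant0$, let $I_t(a)$ be the ideal generated by $(a-t)_+$. The corresponding open set is $\{\widehat a>t\}$.

\begin{fact}\label{waybelow} If $a\in A_+$ and $0\leqslant s<t$, then $I_t(a)\Subset I_s(a)$. If $I\Subset J$, then there is a positive contraction $a\in J$ such that $\widehat a=1$ on $U_I$.
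\end{fact}
\begin{proof} For the first assertion, note that the compact set $\{\widehat a\geqslant t\}$ lies between $\{\widehat a>t\}$ and $\{\widehat a>s\}$. For the second, let $(e_\lambda)$ be an increasing approximate unit of $J$. The open sets $\{\widehat{e_\lambda}>1/2\}$ increase to $U_J$, so one of them contains $U_I$. Take $a:=\min(2e_\lambda,1)$ for this $\lambda$.
\end{proof}

\subsection{Comparison of positive elements} We write $a\sim b$ if $a\precsim b$ and $b\precsim a$. These relations extend as usual to matrices over $A$. We set $\Her(b):=\overline{bAb}$. The following standard facts can be found in \cite[Section 2]{KR} and \cite[Section 2]{RS}. Here $a,b\in A_+$, $z\in A$ and $t\geqslant0$.

\begin{itemize}
\item[(C1)] $(z^*z-t)_+\sim(zz^*-t)_+$; and $a\oplus b\sim a+b$ if $ab=0$.
\item[(C2)] If $\Vert a-b\Vert<\delta$, then $(a-t-\delta)_+\precsim(b-t)_+$.
\item[(C3)] If $(a-\varepsilon)_+\precsim b$ for all $\varepsilon>0$, then $a\precsim b$.
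\item[(C4)] If $a\precsim b$ and $\varepsilon>0$, then there is $x\in A$ with $x^*x=(a-\varepsilon)_+$ and $xx^*\in\Her(b)$.
\end{itemize}

We also need the following results of E. Kirchberg and M. R\o rdam \cite{KR}.

\begin{itemize}
\item[(K1)] $A$ is purely infinite if and only if $b\oplus b\precsim b$ for every $b\in A_+$ (Theorem 4.16).
\item[(K2)] Pure infiniteness passes to quotients and to hereditary subalgebras (Propositions 4.3 and 4.17). For simple algebras it agrees with Cuntz's notion, so a simple purely infinite algebra contains non-zero projections.
\item[(K3)] A $\sigma$-unital purely infinite algebra with no non-zero unital quotient is stable (Theorem 4.24).
\item[(K4)] $B\otimes\OO_\infty$ and $B\otimes\OO_2$ are purely infinite for every $C^*$-algebra $B$ (Proposition 4.5).
\end{itemize}

\subsection{Isometries and Jordan isomorphisms} By Kadison's theorem \cite{Kad}, in the non-unital form of \cite{PS}, every isometry $T:A\to B$ between $C^*$-algebras can be written as $Tx=u\,\theta(x)$, where $u$ is a unitary multiplier of $B$ and $\theta:A\to B$ is a Jordan isomorphism. Jordan isomorphisms are isometries, and they commute with the functional calculus of self-adjoint elements. We denote by $S_A^+$ the set of positive elements of norm $1$ in $A$.

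\begin{fact}\label{positive} If $A$ is almost transitive, then for any $a,b\in S_A^+$ and $\varepsilon>0$ there is a Jordan automorphism $\theta$ with $\Vert\theta(a)-b\Vert<\varepsilon$.
\end{fact}
\begin{proof} (Compare with \cite{BR1}.) Choose $u$ and $\theta$ such that $y:=u\,\theta(a)$ satisfies $\Vert y-b\Vert<\varepsilon^2/2$. Then $\Vert\theta(a)^2-b^2\Vert=\Vert y^*y-b^2\Vert<\varepsilon^2$. Now use the inequality $\Vert c^{1/2}-d^{1/2}\Vert\leqslant\Vert c-d\Vert^{1/2}$, valid for all positive $c,d$.
\end{proof}

\begin{fact}\label{jordan} Let $\theta:A\to B$ be a Jordan isomorphism.
\begin{enumerate}
\item[\rm (a)] The map $I\mapsto\theta(I)$ is an isomorphism between the ideal lattices of $A$ and $B$. In particular, $\theta(I_t(a))=I_t(\theta(a))$ for $a\in A_+$ and $t\geqslant0$.
\item[\rm (b)] Assume that $B$ has no character, and let $c,d\in A_+$. If $cd=0$ then $\theta(c)\theta(d)=0$, and if $c\precsim d$ then $\theta(c)\precsim\theta(d)$.
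\end{enumerate}
\end{fact}
\begin{proof} By Herstein's theorem \cite{He}, a Jordan homomorphism onto a prime complex algebra is either multiplicative or anti-multiplicative. This applies to the map $x\mapsto\theta(x)+P$, for each $P\in\Prim(B)$.

\smallskip
(a) It follows that $\theta^{-1}(P)$ is an ideal for each $P\in\Prim(B)$. Since every ideal is an intersection of primitive ideals, $\theta^{-1}$ maps ideals onto ideals. By symmetry, so does $\theta$.

\smallskip
(b) Let $J'$ be the ideal of $B$ generated by all elements $\theta(xy)-\theta(x)\theta(y)$, and let $J''$ be the ideal generated by all elements $\theta(xy)-\theta(y)\theta(x)$. Every primitive ideal contains $J'$ or $J''$, so $J'\cap J''=0$. No primitive ideal contains both, since the corresponding quotient would be commutative. Hence $B=J'\oplus J''$.

If $cd=0$, then also $dc=0$, so $\theta(c)\theta(d)\in J'\cap J''=0$. Next, let $r\in A$, write $\theta(r)=r'+r''$ with $r'\in J'$ and $r''\in J''$, and put $s:=(r')^*+r''$. Then
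\[\theta(r^*dr)=s^*\theta(d)s,\]
because this identity holds modulo $J'$ and modulo $J''$. So $\theta$ preserves the relation $\precsim$.
\end{proof}

\subsection{Doubled elements} Let us say that $a\in S_A^+$ is \emph{doubled} if $a=h+\frac12k$, where $h,k\in S_A^+$ satisfy
\[ hk=0\qquad\hbox{and}\qquad(h-t)_+\sim(k-t)_+\quad\hbox{for all $t\geqslant0$}.\]

\begin{lemma}\label{dense} If $A$ is noncommutative and almost transitive, then the doubled elements are dense in $S_A^+$.
\end{lemma}
\begin{proof} Since $A$ is noncommutative, it contains an element $z$ with $\Vert z\Vert=1$ and $z^2=0$ (see \cite[2.12.21]{Di}). By (C1), $a:=z^*z+\frac12zz^*$ is doubled.

Every character of $A$ vanishes at $z$, and hence at $a$. If $\chi$ were a character, then so would be $\chi\circ\theta$ for every Jordan automorphism $\theta$. Thus $\chi$ would vanish at every $\theta(a)$, and hence on $S_A^+$ by Fact \ref{positive}. This shows that $A$ has no character. By Fact \ref{jordan} (b), all the elements $\theta(a)$ are therefore doubled; and they are dense in $S_A^+$ by Fact \ref{positive}.
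\end{proof}

\begin{proposition}\label{dichotomy} A noncommutative almost transitive $C^*$-algebra satisfies {\rm (P1)} and {\rm (P2)}.
\end{proposition}
\begin{proof} Let $a=h+\frac12k$ be a doubled element. Then
\[(a-\tfrac34)_+=(h-\tfrac34)_+\qquad\hbox{and}\qquad(a-\tfrac14)_+=(h-\tfrac14)_++\tfrac12(k-\tfrac12)_+.\]
The last two summands are orthogonal, and each of them dominates $(h-\frac34)_+$ for the relation $\precsim$. Hence
\begin{equation}\label{double}(a-\tfrac34)_+\oplus(a-\tfrac34)_+\precsim(a-\tfrac14)_+.\end{equation}
Moreover, for any ideal $I$, we have $(h-t)_+\in I$ if and only if $(k-t)_+\in I$. So $\Vert h+I\Vert=\Vert k+I\Vert=\Vert a+I\Vert$, and therefore
\begin{equation}\label{half}\tfrac12\Vert a+I\Vert\ \hbox{ belongs to the spectrum of $a+I$, whenever $a\notin I$}.\end{equation}

\smallskip
To prove (P1), let $b\in A_+$ be non-zero, and let $0<\varepsilon<\Vert b\Vert$. Then $c:=\min(b/\varepsilon,1)$ belongs to $S_A^+$. By Lemma \ref{dense}, there is a doubled element $a$ with $\Vert a-c\Vert<1/8$. Functional calculus and (C2) give
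\[(b-\varepsilon)_+\precsim(c-\tfrac78)_+\precsim(a-\tfrac34)_+\qquad\hbox{and}\qquad(a-\tfrac14)_+\precsim c\precsim b.\]
By (\ref{double}), we get $(b-\varepsilon)_+\oplus(b-\varepsilon)_+\precsim b$. So $b\oplus b\precsim b$ by (C3), and the algebra is purely infinite by (K1).

\smallskip
To prove (P2), suppose that $p$ is a non-zero projection in some quotient $A/I$. Lift $p$ to a positive contraction $c\in A$. Then $c\in S_A^+$, so there is a doubled element $a$ with $\Vert a-c\Vert<1/8$. We have $\frac78<\Vert a+I\Vert\leqslant1$, so the spectrum of $a+I$ meets $(\frac7{16},\frac12]$ by (\ref{half}). But this spectrum lies within distance $1/8$ of that of $p$, which is contained in $\{0,1\}$. This is a contradiction.
\end{proof}

\begin{corollary}\label{simple} A noncommutative almost transitive $C^*$-algebra has no simple subquotient. In particular, the only simple almost transitive $C^*$-algebra is $\CC$, and every almost transitive $C^*$-algebra of type {\rm I} is commutative.
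\end{corollary}
\begin{proof} By (P1) and (K2), a simple subquotient $J/I$ would contain a non-zero projection. This contradicts (P2), since $J/I\subseteq A/I$.
\end{proof}

\section{Unitary orbits}\label{orbits}

\subsection{A distance formula} We denote by $\widetilde A=A+\CC1$ the unitization of a non-unital $C^*$-algebra $A$. If $B$ is a $C^*$-subalgebra of $A$, we set $\widetilde B:=B+\CC1\subseteq\widetilde A$. The main step towards Theorem \ref{main} is the following result.

\begin{theorem}\label{distance} Let $A$ be a $C^*$-algebra satisfying {\rm (P1)} and {\rm (P2)}. Then, for any $x,y\in A$,
\[\inf\,\bigl\{\Vert uxv-y\Vert;\; u,v\ \hbox{unitaries in }\widetilde A\,\bigr\}=\Vert\widehat x-\widehat y\Vert_\infty.\]
\end{theorem}

Until this theorem is proved, $A$ is a fixed $C^*$-algebra satisfying (P1) and (P2).

\subsection{Hereditary subalgebras} Every finite subset $F$ of $A$ lies in a $\sigma$-unital hereditary subalgebra, namely $\Her\bigl(\sum_{x\in F}(x^*x+xx^*)\bigr)$.

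\begin{fact}\label{stable} Every $\sigma$-unital hereditary subalgebra $B$ of $A$ is stable, and each element of $B$ is a limit of invertible elements of $\widetilde B$.
\end{fact}
\begin{proof} The algebra $B$ is purely infinite by (K2). Each quotient of $B$ embeds into a quotient of $A$, so $B$ has no non-zero unital quotient. By (K3), we may identify $B$ with $B\otimes\KK$.

The second assertion holds in any stable algebra, by the following argument from \cite{BRTTW}. It is enough to consider $x\in M_n(B)\subset B\otimes\KK$. Write $x=yz$ with $y,z\in M_n(B)$. In $M_{2n}(B)$, we have
\[\begin{pmatrix}x&0\\0&0\end{pmatrix}=\begin{pmatrix}0&y\\0&0\end{pmatrix}\begin{pmatrix}0&0\\z&0\end{pmatrix}.\]
Both factors are nilpotent, so they become invertible after adding any non-zero scalar.
\end{proof}

Let $B$ be as in Fact \ref{stable}. By stability, there are multipliers $s_1,s_2,\dots$ of $B$ with $s_i^*s_j=\delta_{ij}1$. If $a_1,\dots,a_m\in B_+$, then
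\begin{equation}\label{max} a:=\sum_{i=1}^ms_ia_is_i^*\qquad\hbox{satisfies}\qquad\widehat a=\max_i\widehat{a_i}\quad\hbox{on $\Prim(A)$}.\end{equation}
Indeed, the summands are pairwise orthogonal, and the $i$-th one is $w_iw_i^*$, where $w_i:=s_ia_i^{1/2}\in B$ satisfies $w_i^*w_i=a_i$.

\smallskip
For algebras of stable rank one, the next lemma is part of \cite[Proposition 2.4]{Ro1}. The proof is the same.

\begin{lemma}\label{rotate} Let $B$ be a $\sigma$-unital hereditary subalgebra of $A$, and let $c,d\in B_+$ generate the same ideal of $A$. For every $\delta>0$, there is a unitary $u\in\widetilde B$ such that $u(c-\delta)_+u^*\in\Her(d)$.
\end{lemma}
\begin{proof} We have $c\precsim d$ by (P1). By (C4), there is $x\in A$ with $x^*x=(c-\delta/2)_+$ and $xx^*\in\Her(d)$. Since $B$ is hereditary, $x\in B$. Let $x=w\vert x\vert$ be the polar decomposition of $x$ in the bidual.

We use \cite[Theorem 5]{Pe}: if $\eta$ is larger than the distance from $x$ to the invertible elements of $\widetilde B$, then there is a unitary $u\in\widetilde B$ that agrees with $w$ on the spectral projection of $\vert x\vert$ associated with $(\eta,\infty)$. By Fact \ref{stable}, we may take $\eta:=\sqrt{\delta/2}$. Then
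\[u(c-\delta)_+u^*=w(x^*x-\delta/2)_+w^*=(xx^*-\delta/2)_+\in\Her(d).\qedhere\]
\end{proof}

\subsection{Positive elements with the same norm function}

\begin{lemma}\label{equal} Let $a,b\in A_+$ satisfy $\widehat a=\widehat b$. Then $b$ is a limit of elements $uau^*$, where $u$ is a unitary of $\widetilde A$.
\end{lemma}
\begin{proof} We may assume that $a$ and $b$ are contractions. Fix $n\in\N$ and set $\delta:=1/n$. For any $c\in A_+$ and any integer $j\geqslant0$, write $c[j]:=(c-j\delta)_+$. If $a'$ is a unitary conjugate of $a$, then $a'[j]$ and $b[j]$ generate the same ideal, since $\widehat{a'}=\widehat b$. Given such an $a'$, we put
\[H_j:=\Her(b[j])\quad\hbox{for $j$ even},\qquad H_j:=\Her(a'[j])\quad\hbox{for $j$ odd}.\]

We claim that for every $m\geqslant0$, one can choose $a'$ so that
\begin{equation}\label{chain}H_0\supseteq H_1\supseteq\dots\supseteq H_m.\end{equation}
For $m=0$, take $a':=a$. Assume that (\ref{chain}) holds for some $m$. Let $B:=H_{m-1}$ if $m\geqslant1$, and $B:=\Her(a+b)$ if $m=0$. Then $B$ contains both $a'[m]$ and $b[m]$. Indeed, if $m\geqslant1$ then one of them generates $H_m$, and the other is a function of the generator of $H_{m-1}$. Note also that conjugation by a unitary of $\widetilde B$ leaves invariant every $C^*$-subalgebra containing $B$, and in particular each of $H_0,\dots,H_{m-1}$.

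If $m$ is even, Lemma \ref{rotate} gives a unitary $u\in\widetilde B$ with $u\,a'[m+1]\,u^*\in\Her(b[m])$. Replace $a'$ by $ua'u^*$. This does not change $H_0,\dots,H_m$, and now $H_{m+1}\subseteq H_m$.

If $m$ is odd, Lemma \ref{rotate} gives a unitary $u\in\widetilde B$ with $u\,b[m+1]\,u^*\in\Her(a'[m])$. Replace $a'$ by $u^*a'u$. This does not change $H_0,\dots,H_{m-1}$. The new algebra $H_m$ is still contained in $B=H_{m-1}$, and it contains $H_{m+1}$. This proves the claim.

\smallskip
Choose $a'$ satisfying (\ref{chain}) with $m=n$. Let $p_j$ and $q_j$ be the support projections of $a'[j]$ and $b[j]$ in $A^{**}$. Both sequences are non-increasing and vanish for $j\geqslant n$. By (\ref{chain}), we have $q_0\geqslant p_1\geqslant q_2\geqslant p_3\geqslant\cdots$, so that
\[p_{j+2}\leqslant q_j\quad\hbox{and}\quad q_{j+2}\leqslant p_j\qquad\hbox{for all $j\geqslant0$}.\]
By the spectral theorem, $a'\leqslant\delta\sum_{j\geqslant0}p_j$ and $\delta\sum_{j\geqslant1}q_j\leqslant b$. Hence
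\[a'\leqslant3\delta+\delta\sum_{j\geqslant3}p_j\leqslant3\delta+\delta\sum_{j\geqslant1}q_j\leqslant3\delta+b.\]
In the same way, $b\leqslant3\delta+a'$. Thus $\Vert a'-b\Vert\leqslant3/n$.
\end{proof}

\subsection{Proof of Theorem \ref{distance}} Denote the infimum by $\Delta(x,y)$. Then $\Delta$ is a pseudometric on $A$. Multiplication by unitaries does not change norm functions, so $\Delta(x,y)\geqslant\delta:=\Vert\widehat x-\widehat y\Vert_\infty$.

For the converse, let $B$ be a $\sigma$-unital hereditary subalgebra containing $x$ and $y$, and put $a:=\vert x\vert$ and $b:=\vert y\vert$. By Fact \ref{stable}, $x$ is the limit of a sequence $(x_n)$ of invertible elements of $\widetilde B$. The elements $u_n:=x_n\vert x_n\vert^{-1}$ are unitary and $\vert x_n\vert\to a$, so $\Vert u_na-x\Vert\to0$. Hence $\Delta(x,a)=0$, and likewise $\Delta(y,b)=0$.

With the notation of (\ref{max}), set
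\[c:=s_1as_1^*+s_2(b-\delta)_+s_2^*\qquad\hbox{and}\qquad d:=s_1(a-\delta)_+s_1^*+s_2bs_2^*.\]
Then $\Vert c-d\Vert\leqslant\delta$. Since $\widehat a=\widehat x$ and $\widehat b=\widehat y$, we have $\widehat c=\max\bigl(\widehat a,(\widehat b-\delta)_+\bigr)=\widehat a$, and similarly $\widehat d=\widehat b$. By Lemma \ref{equal}, $\Delta(a,c)=0=\Delta(b,d)$. Therefore $\Delta(x,y)=\Delta(c,d)\leqslant\delta$. \qed

\subsection{Proof of Theorem \ref{main}} Assume first that $A$ satisfies (P1), (P2) and (P3). Let $x,y\in A$ have norm $1$, put $a:=\vert x\vert$ and $b:=\vert y\vert$, and fix $n\geqslant2$. By Fact \ref{waybelow}, the ideals
\[J_i:=I_{1-i/n}(a)\qquad\hbox{and}\qquad J'_i:=I_{1-i/n}(b),\qquad1\leqslant i\leqslant n,\]
form two flags. Let $\theta$ be given by (P3), and put $c:=\theta(a)$. By Fact \ref{jordan} (a), we have
\[\{\widehat c>1-\tfrac in\}\subseteq\{\widehat b>1-\tfrac{i+1}n\}\qquad\hbox{and}\qquad\{\widehat b>1-\tfrac in\}\subseteq\{\widehat c>1-\tfrac{i+1}n\}\]
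for $1\leqslant i<n$. It follows that $\Vert\widehat c-\widehat b\Vert_\infty\leqslant2/n$.

The maps $z\mapsto uzv$ appearing in Theorem \ref{distance} are isometries of $A$, and so is $\theta$. Since $\widehat a=\widehat x$, the closure of the orbit of $x$ under the isometry group contains $a$, and hence it contains the orbit of $c$. By Theorem \ref{distance} again, the distance from $y$ to the orbit of $c$ is at most $2/n$. As $n$ is arbitrary, $A$ is almost transitive.

\medskip
Conversely, assume that $A$ is noncommutative and almost transitive. Then (P1) and (P2) hold by Proposition \ref{dichotomy}. To prove (P3), let $(J_i)$ and $(J_i')$ be two flags of length $n$. We may assume that $n\geqslant2$. Put $\lambda_i:=(n-i)/(n-1)$ for $1\leqslant i\leqslant n$.

By Fact \ref{waybelow}, for each $i<n$ there is a positive contraction $a_i\in J_{i+1}$ with $\widehat{a_i}=1$ on $U_{J_i}$. By (\ref{max}), there is $a\in A_+$ with $\widehat a=\max_{i<n}\lambda_i\widehat{a_i}$. Since $J_1\neq0$, we have $\Vert a\Vert=1$. Moreover, $\widehat a\geqslant\lambda_i$ on $U_{J_i}$, and $\widehat a\leqslant\lambda_{i+1}$ outside $U_{J_{i+1}}$. Thus, for every $i<n$,
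\begin{equation}\label{code}J_i\subseteq I_t(a)\quad\hbox{for $0\leqslant t<\lambda_i$},\qquad\hbox{and}\qquad I_{\lambda_{i+1}}(a)\subseteq J_{i+1}.\end{equation}
Let $b\in S_A^+$ be associated with $(J'_i)$ in the same way. By Fact \ref{positive}, there is a Jordan automorphism $\theta$ such that $\eta:=\Vert\theta(a)-b\Vert<1/(n-1)$. Since $\lambda_{i+1}+\eta<\lambda_i$, Fact \ref{jordan} (a) and (\ref{code}) give
\[\theta(J_i)\subseteq I_{\lambda_{i+1}+\eta}(\theta(a))\subseteq I_{\lambda_{i+1}}(b)\subseteq J'_{i+1}\]
and
\[J'_i\subseteq I_{\lambda_{i+1}+\eta}(b)\subseteq I_{\lambda_{i+1}}(\theta(a))\subseteq\theta(J_{i+1}).\]
This proves (P3). \qed

\section{Examples}\label{exs}

In all our examples, (P2) can be read off from the ideal lattice.

\begin{fact}\label{noproj} Assume that for any ideals $I\subsetneq J$ of $A$, there is an increasing sequence of ideals $(J_n)$ with $I\subseteq J_n\subsetneq J$ and $\overline{\bigcup J_n}=J$. Then $A$ satisfies {\rm (P2)}.
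\end{fact}
\begin{proof} Suppose that $p\in A/I$ is a non-zero projection, let $J/I$ be the ideal it generates, and take $(J_n)$ as above. For large $n$, the image of $p$ in $A/J_n$ is a projection of norm less than $1$, so it is $0$. Hence $J_n=J$, a contradiction.
\end{proof}

\subsection{R\o rdam's algebra}\label{rordam} Let $(t_n)_{n\geqslant1}$ be an enumeration without repetition of $\Q\cap(0,1)$. The algebra $\A$ is the inductive limit of the algebras $C_0([0,1),M_{2^n})$, $n\geqslant1$, with the connecting maps
\[\varphi_n(f)(t):=\begin{pmatrix}f(t)&0\\0&f(\max(t,t_n))\end{pmatrix}.\]
It is separable and nuclear. For $r\in[0,1]$, let $\A_r$ be the closure in $\A$ of the set of all functions, taken from all stages of the system, that vanish on $[r,1)$. We use two results from \cite{Ro2}.

\begin{itemize}
\item[(R1)] The map $r\mapsto\A_r$ is an order isomorphism from $[0,1]$ onto the ideal lattice of $\A$ (Proposition 2.1).
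\item[(R2)] $\A\cong\A\otimes\OO_\infty$ (Corollary 5.3).
\end{itemize}

Because the maps $t\mapsto\max(t,s)$ commute with each other, the order in which the rationals are listed plays no role. This provides many automorphisms.

\begin{lemma}\label{auto} Let $\gamma$ be an increasing homeomorphism of $[0,1]$ that maps $\Q\cap(0,1)$ onto itself. There is a $*$-automorphism $\alpha$ of $\A$ such that $\alpha(\A_r)=\A_{\gamma(r)}$ for every $r\in[0,1]$.
\end{lemma}
\begin{proof} For each finite set $F\subset\Q\cap(0,1)$, let
\[N_F:=\bigotimes_{s\in F}M_2\qquad\hbox{and}\qquad B_F:=C_0([0,1),M_2\otimes N_F).\]
For $F\subseteq G$, identify $N_G$ with $N_F\otimes N_{G\setminus F}$, and define $\varphi_{G,F}:B_F\to B_G$ by
\[\varphi_{G,F}(f)(t):=\sum_{S\subseteq G\setminus F}f\bigl(\max(\{t\}\cup S)\bigr)\otimes e_S.\]
Here $e_S\in N_{G\setminus F}$ is the elementary tensor whose factor at $s$ is the matrix unit $e_{22}$ if $s\in S$, and $e_{11}$ otherwise. These maps form an inductive system indexed by the finite sets $F$. Along the cofinal sequence $F_n:=\{t_1,\dots,t_{n-1}\}$, it is the system defining $\A$. So its limit is $\A$, and $\A_r$ is the closure of the union of the sets $\{f\in B_F;\; f=0\hbox{ on }[r,1)\}$.

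Let $\gamma_F:M_2\otimes N_F\to M_2\otimes N_{\gamma(F)}$ be the $*$-isomorphism that moves the factor at $s$ to the place $\gamma(s)$, for each $s\in F$. Define $\alpha_F:B_F\to B_{\gamma(F)}$ by
\[\alpha_F(f)(t):=\gamma_F\bigl(f(\gamma^{-1}(t))\bigr).\]
Since $\gamma$ commutes with taking maxima, we have $\alpha_G\circ\varphi_{G,F}=\varphi_{\gamma(G),\gamma(F)}\circ\alpha_F$. Hence the $*$-isomorphisms $\alpha_F$ induce a $*$-automorphism $\alpha$ of $\A$. Finally, $f$ vanishes on $[r,1)$ if and only if $\alpha_F(f)$ vanishes on $[\gamma(r),1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples} {\rm (1)}] Let $D$ be a simple $C^*$-algebra (possibly $D=\CC$), and let $A:=D\otimes\A$. By (R2) and (K4), $A$ satisfies (P1).

Let $J$ be an ideal of $A$, and put $I:=\{x\in\A;\; D\otimes x\subseteq J\}$. This is an ideal of $\A$. Since $D\otimes M_{2^n}$ is simple, every ideal of $D\otimes C_0([0,1),M_{2^n})$ consists of all functions vanishing on some closed set. In particular, it is the tensor product of $D$ with an ideal of $C_0([0,1),M_{2^n})$. So the intersection of $J$ with each stage of the system is contained in $D\otimes I$, and hence $J=D\otimes I$. By (R1), the map $r\mapsto D\otimes\A_r$ is therefore an order isomorphism from $[0,1]$ onto the ideal lattice of $A$. By Fact \ref{noproj}, $A$ satisfies (P2).

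It also follows that two flags of length $n$ are given by numbers $0<r_1<\dots<r_n\leqslant1$ and $0<r'_1<\dots<r'_n\leqslant1$. For $i<n$, choose rational numbers $q_i\in(r_i,r_{i+1})$ and $q_i'\in(r_i',r'_{i+1})$. Let $\gamma$ be the homeomorphism of $[0,1]$ that fixes $0$ and $1$, sends each $q_i$ to $q_i'$, and is affine in between. It maps $\Q\cap(0,1)$ onto itself, and
\[\gamma(r_i)<q'_i<r'_{i+1}\qquad\hbox{and}\qquad r'_i<q'_i<\gamma(r_{i+1}).\]
If $\alpha$ is given by Lemma \ref{auto}, then $\theta:={\rm id}_D\otimes\alpha$ is as required in (P3). By Theorem \ref{main}, $A$ is almost transitive.
\end{proof}

\begin{remark} Property (P3) does not follow from (P1) and (P2). Indeed, $\A\oplus\A$ satisfies (P1) and (P2), but a flag of essential ideals cannot be interlaced with a flag of non-essential ones.
\end{remark}

\subsection{The algebras $A_K$} To prove part (2) of Theorem \ref{examples}, we use two theorems of Kirchberg \cite{Ki}, in the form proved by J. Gabe \cite[Theorems 6.1 and 6.13]{Ga1}.

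\begin{itemize}
\item[(G1)] Let $B$ be a separable nuclear $C^*$-algebra with $B\cong B\otimes\OO_\infty$. Let $\Phi$ be a self-map of the ideal lattice of $B$ that preserves arbitrary suprema and the relation $\Subset$. Then there is a $*$-homomorphism $\varphi:B\to B$ such that, for every ideal $I$, the ideal generated by $\varphi(I)$ is $\Phi(I)$.
\item[(G2)] Let $A$ be a separable nuclear $C^*$-algebra with $A\cong A\otimes\OO_2\otimes\KK$. Then every order automorphism of the ideal lattice of $A$ is induced by a $*$-automorphism of $A$.
\end{itemize}

Fix a non-empty compact metrizable space $K$. Let $\LL_K$ be the set of all lower semicontinuous functions $f:K\to(-\infty,\infty]$, together with the constant function $-\infty$. With the pointwise order, $\LL_K$ is a complete lattice in which suprema and finite infima are computed pointwise.

\begin{step}\label{s1} There is a separable nuclear $C^*$-algebra $A_K\cong A_K\otimes\OO_2\otimes\KK$ whose ideal lattice is isomorphic to $\LL_K$.
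\end{step}
\begin{proof} Let $B:=C(K)\otimes\A$. By (R1), after a change of variable, $\Prim(\A)$ is the set $[0,\infty)$ with the open sets $[0,r)$, $0\leqslant r\leqslant\infty$. Hence the open subsets of $\Prim(B)=K\times\Prim(\A)$ are the sets $\{(k,t);\; t<f(k)\}$, where $f:K\to[0,\infty]$ is lower semicontinuous. We identify the ideals of $B$ with these functions $f$.

If $h:K\to[0,\infty)$ is continuous and $\varepsilon>0$, then $(h-\varepsilon)_+\Subset h$ by compactness of $K$. Moreover, every ideal $g$ is the supremum of the directed family of all such functions $(h-\varepsilon)_+$ with $h\leqslant g$. Therefore,
\begin{equation}\label{ll}f\Subset g\iff f\leqslant(h-\varepsilon)_+\ \hbox{ for some $\varepsilon>0$ and some finite continuous $h$ with $0\leqslant h\leqslant g$}.\end{equation}

Let $\rho:[0,\infty]\to[0,1]$ be the homeomorphism $\rho(s):=s/(1+s)$, and define
\[\Phi(f):=\max\bigl((f+1)\mathbf 1_{\{f>0\}},\ \rho(\sup f)\bigr).\]
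The function $\Phi(f)$ is lower semicontinuous, $\Phi(0)=0$, and $\Phi$ preserves suprema. Let us check that it preserves $\Subset$. By (\ref{ll}), it suffices to show that $\Phi((h-\varepsilon)_+)\Subset\Phi(h)$ when $h\neq0$ is finite and continuous and $\varepsilon>0$. Put $M:=\max h$, and
\[h':=\max\bigl(h+\min(1,h/\varepsilon),\ \rho(M)\bigr),\qquad\varepsilon':=\min\bigl(\varepsilon,\ \rho(M)-\rho((M-\varepsilon)_+)\bigr)>0.\]
Then $h'$ is continuous, $h'\leqslant\Phi(h)$ and $\Phi((h-\varepsilon)_+)\leqslant(h'-\varepsilon')_+$, so (\ref{ll}) applies.

Let $\varphi:B\to B$ be given by (G1). The inverse image of an ideal $g$ under $\varphi$ is the largest $f$ such that $\Phi(f)\leqslant g$. This is
\[\Psi(g):=\min\bigl((g-1)_+,\ \sigma(\min g)\bigr),\]
where $\sigma(s):=s/(1-s)$ for $s<1$ and $\sigma(s):=\infty$ for $s\geqslant1$. Let $B_\infty$ be the inductive limit of the stationary system $B\xrightarrow{\varphi}B\xrightarrow{\varphi}\cdots$. Its ideals correspond, in an order preserving way, to the sequences $(g_n)$ of ideals of $B$ such that $g_n=\Psi(g_{n+1})$ for all $n$.

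Consider such a sequence, with $g_n\neq0$ for some $n$. Since $\sigma(0)=0$, we have $\min g_{n+1}>0$. Now, whenever $\min g_m>0$, the inequality $g_m\leqslant(g_{m+1}-1)_+$ gives $\min g_{m+1}>1$, and hence $g_m=g_{m+1}-1$. So there is a lower semicontinuous function $f:K\to(-\infty,\infty]$ such that $g_m=f+m$ for all $m>n$. Conversely, any such $f$ is bounded below, so $\Psi(f+m+1)=f+m$ for all large $m$; thus $f$ arises from exactly one sequence $(g_n)$. We associate the constant $-\infty$ with the zero sequence. Since $\Psi$ is monotone, we obtain an order isomorphism from the ideal lattice of $B_\infty$ onto $\LL_K$.

Tensoring with $\OO_2\otimes\KK$ does not change the ideal lattice, so we may take $A_K:=B_\infty\otimes\OO_2\otimes\KK$.
\end{proof}

From now on, we identify the ideals of $A_K$ with the elements of $\LL_K$. The zero ideal is $-\infty$, and $A_K$ itself is the constant $\infty$.

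\begin{step} The algebra $A_K$ is prime, and it satisfies {\rm (P1)} and {\rm (P2)}.
\end{step}
\begin{proof} The minimum of two functions $K\to(-\infty,\infty]$ is not $-\infty$, so $A_K$ is prime. Property (P1) follows from (K4). If $f\leqslant g$ in $\LL_K$ and $f\neq g$, then the functions $g_n:=\max\bigl(f,\min(g,n)-1/n\bigr)$ increase to $g$. Each of them differs from $g$ at every point where $f<g$. So (P2) follows from Fact \ref{noproj}.
\end{proof}

\begin{step} The algebra $A_K$ satisfies {\rm (P3)}.
\end{step}
\begin{proof} Let $f_1\Subset\dots\Subset f_n$ be a flag, with $n\geqslant2$. Each $f_{i+1}$ is the supremum of the directed set of all continuous functions $h:K\to\R$ such that $h<f_{i+1}$ everywhere. So there are continuous functions $h_i:K\to\R$ with
\[f_i\leqslant h_i<f_{i+1}\qquad\hbox{for $i<n$}.\]
In particular, $h_1<\dots<h_{n-1}$ everywhere. Given a second flag $(f'_i)$ of length $n$, choose $h_1',\dots,h'_{n-1}$ in the same way.

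For $k\in K$, let $\gamma_k$ be the increasing homeomorphism of $[-\infty,\infty]$ that sends each $h_i(k)$ to $h'_i(k)$, is affine between these points, and is a translation on each of the two remaining half-lines. Both $\gamma_k(t)$ and $\gamma_k^{-1}(t)$ are jointly continuous in $(k,t)$. So the formula $\Gamma(f)(k):=\gamma_k(f(k))$ defines an order automorphism $\Gamma$ of $\LL_K$. We have
\[\Gamma(f_i)\leqslant h'_i\leqslant f'_{i+1}\qquad\hbox{and}\qquad f'_i\leqslant h'_i\leqslant\Gamma(f_{i+1}).\]
By (G2), $\Gamma$ is induced by a $*$-automorphism of $A_K$.
\end{proof}

By Theorem \ref{main}, $A_K$ is almost transitive. The next step completes the proof of Theorem \ref{examples}.

\begin{step} If $A_K$ and $A_{K'}$ are isometric, then $K$ and $K'$ are homeomorphic.
\end{step}
\begin{proof} Isometric $C^*$-algebras are Jordan isomorphic, so they have isomorphic ideal lattices by Fact \ref{jordan} (a). It is therefore enough to recover $K$ from the ordered set $\LL_K$.

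Let $f\neq-\infty$ be any element of $\LL_K$ such that $f\Subset\infty$. Such elements exist (the finite constants, by compactness of $K$), and they are all bounded. Let $X$ be the set of all prime elements $p\geqslant f$. Here $p$ is \emph{prime} if $p\neq\infty$ and if $\min(g,g')\leqslant p$ implies $g\leqslant p$ or $g'\leqslant p$. We give $X$ the topology whose open sets are the sets $\{p\in X;\; g\not\leqslant p\}$, for $g\geqslant f$. In other words, $X$ is the primitive ideal space of the quotient of $A_K$ by $f$.

Suppose that $p\geqslant f$ is finite at two distinct points. Choose disjoint open neighbourhoods $V_1,V_2$ of these points, and let $g_i$ be equal to $\infty$ on $V_i$ and to $p$ elsewhere. Then $\min(g_1,g_2)=p$, so $p$ is not prime. Hence $X$ consists of the functions $p_{k,t}$ that are equal to $t$ at $k$ and to $\infty$ elsewhere, where $k\in K$ and $f(k)\leqslant t<\infty$. The open subsets of $X$ are the sets $\{p_{k,t}\in X;\; t<g(k)\}$, for $g\geqslant f$.

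Two elements $p_{k,t}$ and $p_{k',t'}$ are comparable if and only if $k=k'$. So comparability is an equivalence relation on $X$, and the quotient set is $K$. A set $V\subseteq K$ is open for the quotient topology if and only if the function equal to $\infty$ on $V$ and to $f$ elsewhere is lower semicontinuous. Since $f$ is bounded, this happens exactly when $V$ is open in $K$. Thus the quotient space, which was defined in terms of the order alone, is homeomorphic to $K$ for every choice of $f$.
\end{proof}

\section{More about subspaces and subalgebras}\label{embeddings}

W. Lusky \cite{Lu} proved that every separable Banach space is isometric to a $1$-complemented subspace of a separable almost transitive space. Theorem \ref{examples} yields a version of this result within the class of $C^*$-algebras.

\begin{proposition} Every $C^*$-algebra $B$ is isometric to a $1$-complemented subspace of an almost transitive $C^*$-algebra, which can be taken separable if $B$ is separable.
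\end{proposition}
\begin{proof} We may assume that $B\neq0$. Recall that every unital $C^*$-algebra embeds unitally into a simple one: represent it faithfully on an infinite-dimensional Hilbert space $H$, let it act on the first factor of $H\otimes H$, and divide $\mathcal B(H\otimes H)$ by its maximal ideal. If the given algebra is separable, the simple one can be taken separable as well (see \cite[II.8.5]{Bl}).

Let $B_0$ be the algebra obtained by adjoining a unit to $B$. Given $B_n$, choose a unital embedding $\pi_n$ of $B_n$ into a simple $C^*$-algebra $C_n$. Set $B_{n+1}:=M_2(B_n\otimes_{\min}C_n)$, and embed $B_n$ into $B_{n+1}$ by
\[x\mapsto{\rm diag}\bigl(x\otimes1,\,1\otimes\pi_n(x)\bigr).\]
The image of any non-zero $x$ generates $B_{n+1}$ as an ideal, so the inductive limit $D_0$ is simple. Taking the upper left entry and applying a state of $C_n$, we get a conditional expectation from $B_{n+1}$ onto $B_n$. Composing these maps gives a conditional expectation $E$ from $D_0$ onto $B_0$. The hereditary subalgebra $D$ of $D_0$ generated by $B$ is simple, and $E(D)=B$ because $E$ is a $B_0$-bimodule map.

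By Theorem \ref{examples}, $D\otimes\A$ is almost transitive. Choose $e\in S_\A^+$ and a state $\omega$ of $\A$ with $\omega(e)=1$. Then $b\mapsto b\otimes e$ is an isometric embedding of $B$ into $D\otimes\A$, and $E\circ({\rm id}_D\otimes\omega)$ is a contractive left inverse.
\end{proof}

For embeddings as a \emph{subalgebra}, there is an obstruction. In the separable exact case, a theorem of Gabe shows that it is the only one.

\begin{proposition} Let $B$ be a separable exact $C^*$-algebra. The following are equivalent.
\begin{enumerate}
\item[\rm (1)] $B$ is isomorphic to a $C^*$-subalgebra of some almost transitive $C^*$-algebra $A$ with $\dim A>1$.
\item[\rm (2)] $\Prim(B)$ has no non-empty compact open subset.
\item[\rm (3)] $B$ is isomorphic to a $C^*$-subalgebra of $\A$.
\end{enumerate}
In particular, $\A$ contains a copy of every separable exact almost transitive $C^*$-algebra other than $\CC$.
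\end{proposition}
\begin{proof} The equivalence of (2) and (3) is part of the main theorem of \cite{Ga2}, and (3) implies (1) by Theorem \ref{examples}.

Suppose that (1) holds and (2) fails. Then $B$ has a non-zero ideal $J$ with $J\Subset J$. By Fact \ref{waybelow}, there is $a\in S_B^+$ such that $(a-t)_+$ generates $J$ for every $t\in[0,1)$. So the ideal $I_t(a)$ generated by $(a-t)_+$ in $A$ does not depend on $t\in[0,1)$ either. By Fact \ref{jordan} (a), the same is true of $I_t(\theta(a))$, for every Jordan automorphism $\theta$ of $A$. This means that the norm function of $\theta(a)$ takes only the values $0$ and $1$. By Fact \ref{positive}, the norm function of every element of $S_A^+$ takes only these values.

It follows that $A$ is simple. Indeed, suppose that $P$ is a non-zero primitive ideal. Choose $d\in S_A^+\cap P$, and $c\in S_A^+$ with $\widehat c(P)=1$. Then the norm function of $(d+\frac12c)/\Vert d+\frac12c\Vert$ takes a value in $(0,\frac12]$ at $P$, which is impossible. So $A=\CC$ by Corollary \ref{simple}, contrary to (1).
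\end{proof}

\begin{thebibliography}{99}
\bibitem{BR1} J. Becerra Guerrero and A. Rodr\'iguez-Palacios, \emph{Transitivity of the norm on Banach spaces having a Jordan structure.} Manuscripta Math. {\bf 102} (2000), 111--127.
\bibitem{BR2} J. Becerra Guerrero and A. Rodr\'iguez-Palacios, \emph{Transitivity of the norm on Banach spaces.} Extracta Math. {\bf 17} (2002), 1--58.
\bibitem{Bl} B. Blackadar, \textit{Operator algebras.} Encyclopaedia of Mathematical Sciences {\bf 122}, Springer (2006).
\bibitem{BRTTW} B. Blackadar, L. Robert, A. P. Tikuisis, A. S. Toms and W. Winter, \emph{An algebraic approach to the radius of comparison.} Trans. Amer. Math. Soc. {\bf 364} (2012), 3657--3674.
\bibitem{BS} J. P. Boro\'nski and M. Smith, \emph{On the conjecture of Wood and projective homogeneity.} J. Math. Anal. Appl. {\bf 461} (2018), 1733--1747.
\bibitem{CFR} F. Cabello S\'anchez, V. Ferenczi and B. Randrianantoanina, \emph{On Mazur rotations problem and its multidimensional versions.} S\~ao Paulo J. Math. Sci. {\bf 16} (2022), 406--458.
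\bibitem{CE} A. Ciuperca and G. A. Elliott, \emph{A remark on invariants for $C^*$-algebras of stable rank one.} Int. Math. Res. Not. (2008), Art. ID rnm158.
\bibitem{CS} A. Connes and E. St\o rmer, \emph{Homogeneity of the state space of factors of type ${\rm III}_1$.} J. Funct. Anal. {\bf 28} (1978), 187--196.
\bibitem{Di} J. Dixmier, \textit{$C^*$-algebras.} North-Holland (1977).
\bibitem{Ga1} J. Gabe, \emph{A new proof of Kirchberg's $\OO_2$-stable classification.} J. Reine Angew. Math. {\bf 761} (2020), 247--289.
\bibitem{Ga2} J. Gabe, \emph{Traceless AF embeddings and unsuspended $E$-theory.} Geom. Funct. Anal. {\bf 30} (2020), 323--333.
\bibitem{GR} P. Greim and M. Rajagopalan, \emph{Almost transitivity in $C_0L$.} Math. Proc. Camb. Phil. Soc. {\bf 121} (1997), 75--80.
\bibitem{He} I. N. Herstein, \emph{Jordan homomorphisms.} Trans. Amer. Math. Soc. {\bf 81} (1956), 331--341.
\bibitem{Kad} R. V. Kadison, \emph{Isometries of operator algebras.} Ann. of Math. {\bf 54} (1951), 325--338.
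\bibitem{Kaw} K. Kawamura, \emph{On a conjecture of Wood.} Glasg. Math. J. {\bf 47} (2005), 1--5.
\bibitem{Ki} E. Kirchberg, \emph{Das nicht-kommutative Michael-Auswahlprinzip und die Klassifikation nicht-einfacher Algebren.} $C^*$-algebras (M\"unster, 1999), 92--141. Springer (2000).
\bibitem{KR} E. Kirchberg and M. R\o rdam, \emph{Non-simple purely infinite $C^*$-algebras.} Amer. J. Math. {\bf 122} (2000), 637--666.
\bibitem{Lu} W. Lusky, \emph{A note on rotations in separable Banach spaces.} Studia Math. {\bf 65} (1979), 239--242.
\bibitem{Mo} J. Mortensen, \emph{Classification of certain non-simple $C^*$-algebras.} J. Operator Theory {\bf 41} (1999), 223--259.
\bibitem{PS} A. L. T. Paterson and A. M. Sinclair, \emph{Characterisation of isometries between $C^*$-algebras.} J. London Math. Soc. (2) {\bf 5} (1972), 755--761.
\bibitem{Pe} G. K. Pedersen, \emph{Unitary extensions and polar decompositions in a $C^*$-algebra.} J. Operator Theory {\bf 17} (1987), 357--364.
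\bibitem{Ra} F. Rambla, \emph{A counterexample to Wood's conjecture.} J. Math. Anal. Appl. {\bf 317} (2006), 659--667.
\bibitem{RS} L. Robert and L. Santiago, \emph{Classification of $C^*$-homomorphisms from $C_0(0,1]$ to a $C^*$-algebra.} J. Funct. Anal. {\bf 258} (2010), 869--892.
\bibitem{Ro1} M. R\o rdam, \emph{On the structure of simple $C^*$-algebras tensored with a UHF-algebra, II.} J. Funct. Anal. {\bf 107} (1992), 255--269.
\bibitem{Ro2} M. R\o rdam, \emph{A purely infinite AH-algebra and an application to AF-embeddability.} Israel J. Math. {\bf 141} (2004), 61--82.
\bibitem{W} G. V. Wood, \emph{Maximal symmetry in Banach spaces.} Proc. Roy. Irish Acad. Sect. A {\bf 82} (1982), 177--186.
\end{thebibliography}
\end{document}
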